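\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\DeclareMathOperator{\Vol}{V}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bg}{\bar g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Volume comparison for $Q$-curvature in the $C^0$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q$-curvature, volume comparison, Einstein manifolds, Ricci--DeTurck flow.}

\begin{abstract}
Lin and Yuan proved that a lower bound on $Q$-curvature controls the volume of metrics $C^4$-close to a strictly stable positive Einstein metric. We show that $C^0$-closeness is enough. We also allow either sign of the Einstein constant, and replace stability by a spectral condition which is necessary apart from borderline cases. The same method shows that every closed Ricci-flat manifold is rigid for $Q$-curvature in a $C^0$-neighborhood. On the other hand, Gromov--Hausdorff closeness is not enough in dimensions $n\ge5$, and the Lin--Yuan conjecture on hyperbolic manifolds fails in every dimension $n\ne4$.
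\end{abstract}
\maketitle

\section{Introduction}

Branson's $Q$-curvature \cite{Bra} of a Riemannian manifold $(M^n,g)$, $n\ge3$, is the fourth-order invariant
\begin{equation}\label{Qdef}
Q_g=-\frac{1}{2(n-1)}\Delta_gR_g-\frac{2}{(n-2)^2}|E_g|^2+\frac{n^2-4}{8n(n-1)^2}R_g^2,
\end{equation}
where $E_g$ is the traceless Ricci tensor. If $Ric_{\bg}=(n-1)\lambda\bg$, then $Q_{\bg}=\frac18n(n^2-4)\lambda^2$, which is positive for either sign of $\lambda$. This article concerns the following question: when does $Q_g\ge Q_{\bg}$ imply $\Vol_M(g)\le\Vol_M(\bg)$?

Lin and Yuan \cite[Theorem 1.7]{LY} proved this implication when $\lambda>0$, $\bg$ is strictly stable, and $g$ is $C^4$-close to $\bg$. Jiang, Li and Wang \cite{JLW} proved Bray's conjecture, and deduced a sharp comparison with the round sphere for metrics with $Ric_g\ge\epsilon_n(n-1)g$. Kwong \cite{Kwo} obtained an integral version for $Ric_g\ge(n-1)g$. In dimension four, the comparison with the sphere needs only $R_g\ge0$ \cite{LW}. It is observed in \cite{JLW} that $R_g>0$ and $Q_g\ge Q_{\bg}$ imply $R_g\ge R_{\bg}$, by the maximum principle. Combined with Yuan's theorem on scalar curvature \cite{Yua}, this lowers $C^4$ to $C^2$ in the Lin--Yuan theorem.

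Each of these results uses a pointwise bound on a second-order curvature of $g$. No such bound is available in a $C^0$-neighborhood. To state our results, let $\Sigma$ be the spectrum of
\[-\Delta_E=-\Delta_{\bg}-2Rm_{\bg}\]
on transverse-traceless (TT) symmetric $2$-tensors. Strict stability means $\Sigma\subset(0,\infty)$. Put
\[c_n=\frac{(n-2)^3(n+2)}{8(n-1)},\qquad \kappa=\frac{n^2-4}{2}\lambda .\]
We use the following condition, which is automatic when $\lambda>0$:
\begin{equation}\label{N}
-\kappa\ \text{ is not an eigenvalue of $-\Delta_{\bg}$ on functions.}
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $(M^n,\bg)$, $n\ge3$, be a closed manifold with $Ric_{\bg}=(n-1)\lambda\bg$ and $\lambda\neq0$. Assume \eqref{N}.
\begin{enumerate}
\item Suppose $\mu(\mu+c_n\lambda)>0$ for all $\mu\in\Sigma$. Then there is $\eps_0>0$ such that every smooth metric $g$ with
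\[Q_g\ge Q_{\bg}\qquad\text{and}\qquad\|g-\bg\|_{C^0(M,\bg)}<\eps_0\]
satisfies $\Vol_M(g)\le\Vol_M(\bg)$. Equality holds if and only if $g$ is isometric to $\bg$.
\item Suppose $\mu(\mu+c_n\lambda)<0$ for some $\mu\in\Sigma$. Then every $C^\infty$-neighborhood of $\bg$ contains a metric with $Q_g\ge Q_{\bg}$ and $\Vol_M(g)>\Vol_M(\bg)$.
\end{enumerate}
\end{theorem}

Part (1) applies to every strictly stable positive Einstein metric, so the Lin--Yuan theorem holds with $C^0$ in place of $C^4$. It also applies to some unstable metrics and to some negative ones.

\begin{corollary}\label{examples}
The conclusion of Theorem \ref{main}(1) holds for the round spheres, for the unstable Einstein products $\mathbb S^2\times\mathbb S^2$ and $\mathbb S^2\times\mathbb S^3$, and for each closed hyperbolic $3$-manifold on which $5/2$ is not a Laplace eigenvalue. It fails for the Einstein products $\mathbb S^k\times\mathbb S^l$ with $k,l\ge2$ and $k+l\ge6$.
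\end{corollary}

The passage from smooth to uniform closeness also works when $\bg$ has infinitesimal Einstein deformations, whether or not they are integrable.

\begin{definition}
An Einstein metric $\bg$ is \emph{$C^k$-maximal} if $Q_g\ge Q_{\bg}$ implies $\Vol_M(g)\le\Vol_M(\bg)$ for all smooth $g$ in some $C^k$-neighborhood of $\bg$.
\end{definition}

\begin{theorem}\label{transfer}
Let $(M^n,\bg)$ be a closed Einstein manifold with $\lambda\ne0$. Assume \eqref{N} and $-c_n\lambda\notin\Sigma$. If $\bg$ is $C^\infty$-maximal, then it is $C^0$-maximal. Moreover, in a $C^0$-neighborhood, equality of the volumes forces $Ric_g=(n-1)\lambda g$.
\end{theorem}

For $\lambda=0$, Lin and Yuan proved $C^4$-local rigidity under a stability assumption. That assumption can be dropped.

\begin{theorem}\label{flat}
Let $(M^n,\bg)$ be any closed Ricci-flat manifold. Every smooth metric sufficiently $C^0$-close to $\bg$ with $Q_g\ge0$ is Ricci-flat.
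\end{theorem}

It remains to ask whether closeness is needed at all. It is conjectured in \cite[Section 6]{LY} that on a closed hyperbolic manifold, $Q_g\ge Q_{\bg}$ implies $\Vol_M(g)\le\Vol_M(\bg)$ for every metric $g$. This is proved there for $n=4$. It is false in all other dimensions.

\begin{theorem}\label{global}
\begin{enumerate}
\item Let $(M^n,\bg)$ be closed with $n\ge5$ and $Q_{\bg}>0$. For all $L,\eta>0$ there is a metric $g$ conformal to $\bg$ with $Q_g\ge Q_{\bg}$, $\Vol_M(g)>L$ and $\sup|d_g-d_{\bg}|<\eta$.
\item There is $R_0$ with the following property. If a closed hyperbolic $3$-manifold $(M,\bg)$ contains an embedded ball of radius $R_0$, then its conformal metrics with $Q_g\ge Q_{\bg}$ have unbounded volume.
\end{enumerate}
\end{theorem}

By residual finiteness, (2) applies to a finite cover of every closed hyperbolic $3$-manifold. By (1), the $C^0$ distance in Theorem \ref{main} cannot be replaced by the Gromov--Hausdorff distance when $n\ge5$.

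The factor $\mu(\mu+c_n\lambda)$ comes from the second variation formulae of Gursky--Viaclovsky \cite{GV} and Lin--Yuan \cite{LY}. The use of Ricci--DeTurck flow to study curvature bounds in the $C^0$ topology follows Simon \cite{Sim}, Bamler \cite{Bam} and Burkhardt-Guim \cite{BG}. Those arguments propagate a curvature bound by the maximum principle, and we know of no such principle for $Q$. Instead, we test $Q_g\ge Q_{\bg}$ against the ground state of a Schr\"odinger operator of the type used by Perelman \cite{Per}. This gives a weighted $L^2$ bound on the Ricci tensor. We then show that the corresponding weighted $L^p$ bounds, $p<2$, persist along the flow with asymptotically no loss.

Section \ref{pre} fixes notation. Section \ref{smooth} treats smooth neighborhoods, and Section \ref{weight} contains the weighted estimates. Theorems \ref{main}(1), \ref{transfer} and \ref{flat} are proved in Section \ref{vol}. Section \ref{ex} contains the examples and counterexamples.

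\section{Preliminaries and notation}\label{pre}

\subsection{Notation}
Manifolds are closed and connected, and metrics are smooth. We write $\Delta=g^{ab}\nabla_a\nabla_b$ and $(Rm\cdot h)_{jk}=R_{ijkl}h^{il}$, with $Rm\cdot g=Ric$. In Sections \ref{pre}--\ref{vol}, $\bg$ is Einstein and is scaled to have volume one. Constants $C$ depend only on $(M,\bg)$ unless indicated otherwise. Set
\[e=e_g=Ric_g-(n-1)\lambda g,\qquad j=j_g=\frac{\tr_ge}{2(n-1)},\qquad\beta=\frac2{(n-2)^2},\qquad\gamma=\frac{n^2-4}{2n}.\]
Note that $\kappa=2(n-1)\beta c_n\lambda$.

\subsection{Basic variational formulae}
Formula \eqref{Qdef} becomes
\begin{equation}\label{Qj}
Q_g-Q_{\bg}=(-\Delta_g+\kappa)j+\gamma j^2-\beta|E_g|^2 .
\end{equation}
We normalize the Einstein--Hilbert functional as
\[\cF(g)=\int_Mj\,dv_g+\lambda(\Vol_M(g)-1).\]
Then $\cF(\bg)=0$, and the standard variational formulae \cite{Bes} give
\begin{equation}\label{dF}
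D\cF_g\cdot h=-\frac1{2(n-1)}\int_M\big\langle e-\tfrac12(\tr_g e)g,\,h\big\rangle\,dv_g .
\end{equation}
On divergence-free tensors, the linearization of $e$ at $\bg$ is
\begin{equation}\label{L}
\cL h=-\tfrac12(\Delta_Eh+\nabla^2\tr h),\qquad\tr\cL h=-(\Delta+(n-1)\lambda)\tr h .
\end{equation}
If $\lambda\ne0$, then $\Delta+(n-1)\lambda$ is invertible; for $\lambda>0$ this follows from Lichnerowicz's estimate.

\subsection{Ricci--DeTurck flow}
Consider the flow
\[\partial_tg=-2e_g+L_Wg,\qquad W^k=g^{ab}(\Gamma^k_{ab}-\bar\Gamma^k_{ab}),\]
and write $h(t)=g(t)-\bg$. There is $T\in(0,1]$ such that, if $g(0)$ is smooth and $\eps=\|h(0)\|_{C^0}$ is small, a smooth solution exists on $M\times[0,T]$ and satisfies
\begin{equation}\label{RDT}
|\bar\nabla^kh(t)|\le C_k\,\eps\, t^{-k/2}\quad(k\ge0).
\end{equation}
This is \cite[Lemma 3.3, Corollary 3.4]{BG} for the background flow $(1-2(n-1)\lambda t)\bg$, after rescaling; see also \cite{Sim,KL}. In particular $|e(t)|\le C\eps/t$.

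Put $a=|\bar\nabla h|$, so that $|W|\le Ca$. We have $\partial_th=g^{bc}\bar\nabla_b\bar\nabla_ch+O(|h|+a^2)$ and
\begin{equation}\label{eflow}
\partial_te=\Delta e+2Rm\cdot e-2e^2+L_We .
\end{equation}
On functions, let $\cH=\partial_t-g^{bc}\bar\nabla_b\bar\nabla_c=\partial_t-\Delta_{g(t)}-W$. For small $\eps$ it follows that
\begin{equation}\label{heat}
\begin{gathered}
\cH|h|^2_{\bg}\le-a^2+C|h|^2,\qquad\cH|e|^2=-2|\nabla e|^2+4\langle Rm\cdot e,e\rangle,\\
\cH j=2(n-1)\lambda j+\tfrac1{n-1}|e|^2 .
\end{gathered}
\end{equation}
Also $\partial_tdv=(\operatorname{div}W-2(n-1)j)\,dv$. Hence, for a smooth function $\psi$ independent of $t$,
\begin{align}
\frac d{dt}\int\psi j\,dv&=-\int\langle\nabla\psi,\nabla j+jW\rangle\,dv+\int\psi\big(2(n-1)\lambda j+O(|e|^2)\big)dv,\label{bal1}\\
\frac d{dt}\int\psi(j+\lambda)\,dv&=-\int\langle\nabla\psi,\nabla j+(j+\lambda)W\rangle\,dv+\int\psi\,O(|e|^2)\,dv.\label{bal2}
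\end{align}

\section{The Einstein--Hilbert functional near an Einstein metric}\label{smooth}

In this section $\lambda\ne0$ and \eqref{N} holds.

\begin{definition}
Let $g_i\to\bg$ in $C^\infty$ and $0<\delta_i\to0$. The sequence $(g_i,\delta_i)$ is \emph{admissible} if $\|e_{g_i}\|_{C^k}=O(\delta_i)$ for each $k$. It is \emph{trace-free} if in addition $\|j_{g_i}\|_{L^1}=o(\delta_i)$.
\end{definition}

For a trace-free sequence, interpolation gives $j_{g_i}=o(\delta_i)$ in every $C^k$. Along a subsequence, $e_{g_i}/\delta_i$ converges smoothly to a tensor $e_\infty$, which is TT by the Bianchi identity. We write $e_\infty=\sum_{\mu\in\Sigma}e_\mu$ for its decomposition into eigentensors.

\begin{lemma}\label{slice}
Suppose $0\notin\Sigma$. Every admissible sequence has $\cF(g_i)=O(\delta_i^2)$. If it is trace-free with limit $e_\infty$, then
\begin{equation}\label{spec}
\limsup\frac{\kappa\cF(g_i)}{\delta_i^2}\le\beta\sum_{\mu\ne0}\frac{-c_n\lambda}{\mu}\|e_\mu\|_{L^2}^2 .
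\end{equation}
Moreover, any metric $C^\infty$-close to $\bg$ with $e=0$ is isometric to $\bg$.
\end{lemma}

\begin{proof}
By the slice theorem \cite{Ebi,Via}, there are diffeomorphisms $\varphi_i\to\mathrm{id}$ in $C^{3,\alpha}$ such that $h_i=\varphi_i^*g_i-\bg$ is divergence-free and tends to $0$ in $C^{2,\alpha}$.

Let $h$ be divergence-free. By \eqref{L}, $\|\tr h\|_{C^{2,\alpha}}\le C\|\cL h\|_{C^\alpha}$. Thus $\cL h=0$ implies that $h$ is TT, and so $h=0$. Schauder estimates for $\Delta_E$ now give $\|h\|_{C^{2,\alpha}}\le C\|\cL h\|_{C^\alpha}$. Since $e_{\bg+h_i}=\cL h_i+O(\|h_i\|^2_{C^{2,\alpha}})$, we get $\|h_i\|_{C^{2,\alpha}}\le C\|e_{g_i}\|_{C^\alpha}$. This proves the last assertion. By \eqref{dF},
\[\cF(g_i)=-\frac1{4(n-1)}\int\big\langle\cL h_i-\tfrac12(\tr\cL h_i)\bg,h_i\big\rangle\,dv_{\bg}+o(\delta_i^2)=O(\delta_i^2).\]
In the trace-free case, any $C^2$ limit $h$ of $h_i/\delta_i$ satisfies $\cL h=e_\infty$. Hence $\tr h=0$ and $h=\sum2e_\mu/\mu$, which gives \eqref{spec}.
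\end{proof}

\begin{lemma}\label{maxlem}
Suppose $\bg$ is $C^\infty$-maximal and is not a round sphere. Then $\mu(\mu+c_n\lambda)\ge0$ for all $\mu\in\Sigma$. Every admissible sequence has $\kappa\cF(g_i)\le O(\delta_i^2)$, and \eqref{spec} holds for trace-free sequences.
\end{lemma}

\begin{proof}
The linearization of $u\mapsto Q_{\exp(2u)\bg}$ at $0$ is $(-\Delta+\kappa)(-\Delta-n\lambda)$. It is invertible by \eqref{N} and the Lichnerowicz--Obata theorem. The implicit function theorem and elliptic regularity give metrics $g_i'=\exp(2u_i)g_i\to\bg$ in $C^\infty$ with
\[Q_{g_i'}=Q_{\bg},\qquad\|u_i\|_{C^{4,\alpha}}\le C\|Q_{g_i}-Q_{\bg}\|_{C^\alpha}.\]
By maximality $\Vol_M(g_i')\le1$. Integrate \eqref{Qj} for $g_i'$ and use $\kappa\lambda>0$ to obtain
\[\kappa\cF(g_i')\le\kappa\int j_{g_i'}\,dv_{g_i'}\le\beta\int|e_{g_i'}|^2dv_{g_i'}.\]
By \eqref{Qj}, $u_i=O(\delta_i)$ in general and $u_i=o(\delta_i)$ in the trace-free case. So \eqref{dF} gives $\kappa\cF(g_i)\le O(\delta_i^2)$ in general, and
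\[\kappa\cF(g_i)\le\beta\|e_{g_i}\|_{L^2}^2+o(\delta_i^2)\]
in the trace-free case.

Now let $(g_i,\delta_i)$ be trace-free with limit $e_\infty$, and let $h$ be a smooth TT tensor. Then $(g_i+\delta_ih,\delta_i)$ is trace-free with limit $e_\infty+\cL h$. Applying the last inequality to it and using \eqref{dF}, we find
\[\limsup\frac{\kappa\cF(g_i)}{\delta_i^2}\le\beta\|e_\infty+\cL h\|_{L^2}^2+\beta c_n\lambda\big\langle e_\infty+\tfrac12\cL h,h\big\rangle_{L^2}.\]
Taking $g_i=\bg$ and $h$ an eigentensor gives $\mu(\mu+c_n\lambda)\ge0$. For a finite sum $h=\sum x_\mu e_\mu$, the right side is
\[\beta\sum_\mu\Big[1+(\mu+c_n\lambda)\big(x_\mu+\tfrac14\mu x_\mu^2\big)\Big]\|e_\mu\|_{L^2}^2 .\]
Choose $x_\mu=-2/\mu$ for $\mu\neq0$ and $x_0=-1/(c_n\lambda)$, and let the finite sums exhaust $\Sigma$. This proves \eqref{spec}.
\end{proof}

Round spheres are strictly stable, so Lemma \ref{maxlem} proves Theorem \ref{main}(2). The two lemmas also give the following.

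\begin{proposition}\label{gap}
Under the hypotheses of Theorem \ref{main}(1) or of Theorem \ref{transfer}, there is $\Theta\in[0,1)$ with the following property. Every admissible sequence has $\kappa\cF(g_i)\le O(\delta_i^2)$, and every trace-free sequence has
\[\kappa\cF(g_i)\le\beta\Theta\|e_{g_i}\|_{L^2}^2+o(\delta_i^2).\]
\end{proposition}

\begin{proof}
In both cases $-c_n\lambda/\mu<1$ for every nonzero $\mu\in\Sigma$, and these numbers tend to $0$ as $\mu\to\infty$. Let $\Theta$ be the larger of $0$ and their supremum, and apply \eqref{spec} along subsequences.
\end{proof}

\section{The key weight and its estimates}\label{weight}

In this section $\lambda$ is arbitrary. Let $g$ satisfy
\begin{equation}\label{setup}
\Vol_M(g)=1,\qquad Q_g\ge Q_{\bg},\qquad e_g\not\equiv0,
\end{equation}
with $\eps=\|g-\bg\|_{C^0}$ small. Put $b=\gamma+4\beta(n-1)^2/n$. Let $w>0$ be the first eigenfunction
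\[-\Delta_gw+bjw=\sigma w,\qquad\int w\,dv_g=1,\]
and set
\[\delta^2=\int w|e|^2dv_g,\qquad f=\frac{|\nabla w|_g}{w}.\]
Integrating the equation gives $\sigma=b\int wj\,dv_g$.

\begin{lemma}\label{wlem}
We have
\begin{gather}
\int w(Q_g-Q_{\bg})\,dv_g+\beta\delta^2=\frac{\sigma(\sigma+\kappa)}b,\label{key}\\
\int wf^4\,dv_g\le C\delta^2.\label{f4}
\end{gather}
If $\delta\le1$, then also $\|\sqrt w-1\|_{L^{2+4/n}}\le C\delta$.
\end{lemma}

\begin{proof}
Multiply \eqref{Qj} by $w$ and integrate. We have
\[-\int w\Delta j=-b\int wj^2+\frac{\sigma^2}b,\qquad(b-\gamma)j^2+\beta|E|^2=\beta|e|^2,\]
and \eqref{key} follows.

Put $u=\log w$ and $\xi=\Delta w/w=bj-\sigma$. Then $\Delta u+f^2=\xi$ and $\int w\xi^2\le C\delta^2$. Integrating Bochner's formula against $w$ gives
\[\int w|\nabla^2u|^2=\int w\big(\xi^2-\tfrac12\xi f^2-Ric(\nabla u,\nabla u)\big).\]
Since $f^4\le2\xi^2+2n|\nabla^2u|^2$ and $|Ric|\le|e|+C$, Young's inequality yields
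\begin{equation}\label{f42}
\int wf^4\le C\Big(\delta^2+\int wf^2\Big).
\end{equation}
As $\int wf^2\le(\int wf^4)^{1/2}$, this proves \eqref{f4} when $\delta\ge1$.

Suppose $\delta\le1$. Put $y=\sqrt w$ and $X=\|\nabla y\|_{L^2}$. The Sobolev and Poincar\'e constants of $g$ are uniformly bounded. Since $\int y^2=\Vol_M(g)=1$, the mean $\bar y$ satisfies $0\le1-\bar y\le1-\bar y^2=\|y-\bar y\|_{L^2}^2\le1$. Therefore $\|y-1\|_{L^{2+4/n}}\le CX$. Using $wu^2\le C(|y-1|^2+|y-1|^{2+4/n})$, we get
\[4X^2=\int wf^2=-\int wu\xi\le C\delta\Big(\int wu^2\Big)^{1/2}\le C\delta\,(X+X^{1+2/n}).\]
Since $2/n<1$, it follows that $X\le C\delta$. This gives the last assertion and, by \eqref{f42}, also \eqref{f4}.
\end{proof}

We now run the flow from $g(0)=g$, keeping $w,f,\sigma,\delta$ fixed. All the metrics and volume forms involved agree up to factors $1+O(\eps)$. Put $p_0=2-1/n$.

\begin{lemma}\label{energy}
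Let $p_0\le p<2$ and $0<t\le\min\{T,1/\delta\}$. Then
\begin{gather}
\int w|e(t)|^p\,dv_{\bg}\le(1+C_p\eps^{p/2})\exp(Ct)\,\delta^p,\label{en1}\\
\int_0^t\!\!\int w\big(|e|^{p-2}|\nabla e|^2+(a^2+f^2)|e|^p\big)\le C_p\delta^p.\label{en2}
\end{gather}
Here $C$ and the required smallness of $\eps$ are independent of $p$, and the integrand in \eqref{en2} is taken to be $0$ where $e=0$.
\end{lemma}

\begin{proof}
For $\eta>0$ let $v=(|e|^2+\eta^2)^{1/2}$. By \eqref{heat} and Kato's inequality,
\[\cH v^p\le-p(p-1)v^{p-2}|\nabla e|^2+2p\,v^{p-2}\langle Rm\cdot e,e\rangle,\]
where $p(p-1)\ge1$. We use a Bernstein-type multiplier, as in \cite{Sim}: let $\phi=1+|h|_{\bg}^2/\eps$. By \eqref{RDT} and \eqref{heat},
\[1\le\phi\le1+C\eps,\qquad|\nabla\phi|\le Ca,\qquad\cH\phi\le-a^2/\eps+C .\]
Let $Y(t)=\int w\phi v^p\,dv_{\bg}$. Then
\[Y'=\int w\,\cH(\phi v^p)\,dv_{\bg}-\int\bar\nabla_b(wg^{bc})\,\bar\nabla_c(\phi v^p)\,dv_{\bg}.\]
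The last integral, and the cross term $-2\langle\nabla\phi,\nabla v^p\rangle$ in the first, contribute at most
\[C\int w(a+f)\big(v^{p-1}|\nabla e|+av^p\big).\]
To treat the curvature term, let $A=\Gamma-\bar\Gamma$. Then $|A|\le Ca$, and $Rm$ is a linear combination of components of $\bar\nabla A$ up to $O(1+a^2)$. One integration by parts gives
\[\int w\phi\,v^{p-2}\langle Rm\cdot e,e\rangle\,dv_{\bg}\le C\int w\big((1+a^2+af)v^p+av^{p-1}|\nabla e|\big).\]
Apply Young's inequality. For small $\eps$, the term $-\eps^{-1}\int wa^2v^p$ absorbs all the resulting multiples of $\int wa^2v^p$. Thus
\begin{equation}\label{Y}
Y'+\int w\big(\tfrac12v^{p-2}|\nabla e|^2+a^2v^p\big)dv_{\bg}\le CY+C\int wf^2v^p .
\end{equation}
By \eqref{f4} and \eqref{RDT},
\begin{equation}\label{Y2}
\int wf^2v^p\le C\|v\|_\infty^{p/2}\Big(\int wf^4\Big)^{1/2}Y^{1/2}\le C(\eps/t+\eta)^{p/2}\,\delta\,Y^{1/2}.
\end{equation}
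The factor $t^{-p/2}$ is integrable because $p<2$. H\"older's inequality gives $Y(0)\le(1+C\eps)(\delta^2+\eta^2)^{p/2}$. Integrating the inequality for $Y^{1/2}$ and letting $\eta\to0$, we obtain
\[Y(t)^{1/2}\le\exp(Ct)\big((1+C\eps)\delta^{p/2}+C_p\eps^{p/2}t^{1-p/2}\delta\big).\]
Since $t\delta\le1$, we have $t^{1-p/2}\delta\le\delta^{p/2}$, and \eqref{en1} follows. Integrating \eqref{Y} and \eqref{Y2} in time and applying Fatou's lemma gives \eqref{en2}.
\end{proof}

From now on $p=p_0$ unless stated otherwise. Let $\Omega\subset M$ be a Borel set. The Cauchy--Schwarz inequality, \eqref{en2} and $|e(s)|^{2-p}\le C(\eps/s)^{2-p}$ give
\begin{equation}\label{grad}
\int_0^t\!\!\int_\Omega wf\,(|\nabla e|+a|e|)\le C\eps^{1-p/2}t^{(p-1)/2}\delta^{p/2}\Big(\int_\Omega wf^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{small}
For $0<t\le\min\{T,1/\delta\}$,
\begin{equation}\label{sig}
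\Big|\frac\sigma b-\int wj(t)\,dv_{g(t)}\Big|\le C\eps^{1-p/2}\delta+C|\lambda|t\delta .
\end{equation}
Moreover, $\sigma$ and $\delta$ tend to $0$ as $\eps\to0$, uniformly over all $g$ satisfying \eqref{setup}.
\end{proposition}

\begin{proof}
Integrate \eqref{bal1} with $\psi=w$. By \eqref{grad} and $\int wf^2\le C\delta$, the gradient terms contribute at most $C\eps^{1-p/2}\delta\,(t\delta)^{(p-1)/2}$. By \eqref{en1},
\[\int_0^t\!\!\int w|j|\le Ct\delta,\qquad\int_0^t\!\!\int w|e|^2\le C\eps^{2-p}\delta\,(t\delta)^{p-1}.\]
This proves \eqref{sig}.

Take $t=\min\{T,\sqrt\eps/\delta\}$. Then $t\delta\le\sqrt\eps$ and $|j(t)|\le C(\eps+\sqrt\eps\,\delta)$, so $|\sigma|\le o(1)(1+\delta)$. On the other hand, \eqref{key} and $Q_g\ge Q_{\bg}$ give $\delta\le C(1+|\sigma|)$. Hence $\sigma\to0$, and then $\delta\to0$ by \eqref{key}.
\end{proof}

\section{Volume comparison with respect to $Q$-curvature}\label{vol}

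Consider a sequence of metrics satisfying \eqref{setup} with $\eps\to0$. We suppress the index, and $O(\cdot)$ and $o(\cdot)$ refer to this sequence. Under the hypotheses of each of our three comparison and rigidity theorems, we will show that no such sequence exists.

By Proposition \ref{small}, $\delta\to0$, so Lemma \ref{energy} applies on all of $[0,T]$. Let $Z=\{w<1/2\}$. Lemma \ref{wlem} gives
\begin{equation}\label{Z}
|Z|\le C\delta^{2+4/n},\qquad\int_Zwf^2\le C\delta|Z|^{1/2}\le C\delta^{2+2/n},\qquad\|w-1\|_{L^1}\to0 .
\end{equation}

\begin{lemma}\label{later}
For each fixed $t\in(0,T]$, the sequence $(g(t),\delta)$ is admissible, and
\[\|e(t)\|_{L^2}^2\le(\exp(Ct)+o(1))\,\delta^2 .\]
\end{lemma}

\begin{proof}
By \eqref{RDT}, $g(t)\to\bg$ smoothly. For $s\in[t/2,t]$,
\[\int|e(s)|^p\le2\int w|e(s)|^p+C(t)|Z|\le C(t)\delta^p .\]
On $[t/2,t]$, regard \eqref{eflow} as a linear parabolic system for $e$, whose coefficients are bounded in every $C^k$. Interior estimates give $\|e(t)\|_{C^k}\le C(k,t)\delta$.

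Let $e_\infty$ be any subsequential limit of $e(t)/\delta$. By \eqref{en1} and \eqref{Z}, $\int|e_\infty|^p\,dv_{\bg}\le\exp(Ct)$ for every $p\in[p_0,2)$. Let $p\to2$.
\end{proof}

This already settles the Ricci-flat case.

\begin{proof}[Proof of Theorem \ref{flat}]
If the theorem fails, rescaling produces a sequence as above with $\lambda=0$. Let $\Lambda$ be the lowest eigenvalue of $-4\Delta+R$ for the metric $g(T)$, and let $\exp(-F/2)$ be the normalized eigenfunction.

Haslhofer and M\"uller \cite{HM} proved that in a $C^{2,\alpha}$-neighborhood of any closed Ricci-flat metric,
\[|\Lambda|^{1-\theta}\le\|Ric+\nabla^2F\|_{L^2(\exp(-F)dv)}\]
for some $\theta\in(0,\frac12]$. The tensor $\exp(-F)(Ric+\nabla^2F)$ is divergence-free. So $Ric+\nabla^2F$ is orthogonal to $\nabla^2F$ in the weighted $L^2$ space, and the right side is at most the weighted norm of $Ric$. By Lemma \ref{later}, $\Lambda=o(\delta)$.

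Since $\|R_{g(T)}\|_\infty=O(\delta)$, first-order perturbation theory shows that the mean of $R_{g(T)}$ is $\Lambda+O(\delta^2)=o(\delta)$. Together with $\|w-1\|_{L^1}\to0$, this gives $\int wj(T)\,dv_{g(T)}=o(\delta)$. Then $\sigma=o(\delta)$ by \eqref{sig}. But \eqref{key} gives $\beta\delta^2\le\sigma^2/b$, a contradiction.
\end{proof}

When $\lambda\ne0$ we need estimates accurate to $o(\delta^2)$.

\begin{proposition}\label{rigid}
Under the hypotheses of Theorem \ref{main}(1) or of Theorem \ref{transfer}, there is no sequence satisfying \eqref{setup} with $\eps\to0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a fixed smooth function of $w$ with values in $[0,1]$, equal to $0$ where $w\le1/4$ and to $1$ where $w\ge1/2$. Then $\chi\le4w$ and $|\nabla\chi|\le Cwf\mathbf 1_Z$.

\emph{Step 1: the change of $\cF$ along the flow.}
By \eqref{grad}, \eqref{Z} and $a\le Ct^{-1/2}$,
\begin{equation}\label{cut}
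\int_0^T\!\!\int|\nabla\chi|\,(|\nabla e|+a|e|+a)\le C\delta^{p/2+1+1/n}+C\delta^{2+3/n}=o(\delta^2).
\end{equation}
Let $U=(w|e|^p)^{1/2}$. By Lemma \ref{energy}, both $\sup_t\int U^2$ and $\int_0^T\!\int|\nabla U|^2$ are $O(\delta^p)$. The parabolic Sobolev inequality gives $\int_0^T\!\int U^{2+4/n}\le C\delta^{q}$, where $q=p(1+2/n)>2$. Thus $e$ is $O(\delta)$ in $L^q(\{w\ge1/4\}\times[0,T])$. With $\theta=1-2/q>0$, H\"older's inequality gives
\begin{equation}\label{st}
\int_0^t\!\!\int\chi|e|^2\le Ct^\theta\delta^2 .
\end{equation}
Integrate \eqref{bal2} with $\psi=\chi$. Use \eqref{cut}, \eqref{st}, $\Vol_M(g)=1$ and $|Z|=o(\delta^2)$. For each fixed $t\in(0,T]$ we obtain
\begin{equation}\label{act}
\Big|\int\chi j_g\,dv_g-\cF(g(t))\Big|\le(Ct^\theta+o(1))\,\delta^2,
\end{equation}
with $C$ independent of $t$.

\emph{Step 2: $\sigma=O(\delta^2)$.}
Here all quantities refer to $g=g(0)$. On $Z$ we have $|w-\chi|\le4w$, and $\int_Zw|j|\le C\delta|Z|^{1/2}=o(\delta^2)$. Off $Z$ we have $|w-\chi|\le C|\sqrt w-1|\sqrt w$. Let $r\in(1,2)$ be the exponent conjugate to $2+4/n$. By Lemma \ref{wlem},
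\begin{equation}\label{wchi}
\Big|\frac\sigma b-\int\chi j\Big|\le C\delta\,\|\sqrt w\,j\|_{L^r(M\setminus Z)}+o(\delta^2).
\end{equation}
The right side is $O(\delta^2)$. Now \eqref{act}, Lemma \ref{later} and Proposition \ref{gap}, all at $t=T$, give $\kappa\sigma\le C\delta^2$. The right side of \eqref{key} equals $(1+o(1))\kappa\sigma/b$, and the left side is nonnegative. Therefore
\begin{equation}\label{quad}
\sigma=O(\delta^2),\qquad\int w(Q_g-Q_{\bg})=O(\delta^2).
\end{equation}

\emph{Step 3: the trace is negligible.}
Put $m=2n+4$. By \eqref{N}, $-\Delta_{\bg}+\kappa:W^{1,m}\to W^{-1,m}$ is an isomorphism. The operators $(dv_g/dv_{\bg})(-\Delta_g+\kappa)$ are in divergence form and converge to it in operator norm. Hence there is $\varphi\in W^{2,m}$ with
\[(-\Delta_g+\kappa)\varphi=\operatorname{sign}j,\qquad\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^m}\le C .\]
Since $w$ is bounded in $L^{1+2/n}$, we have $\int w|\nabla\varphi|^4\le C$. Multiply \eqref{Qj} by $w\varphi$ and integrate by parts:
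\[\int w|j|=\int w\varphi\big(Q_g-Q_{\bg}+\beta|E|^2+(b-\gamma)j^2-\sigma j\big)+2\int j\langle\nabla w,\nabla\varphi\rangle .\]
The first integral on the right is $O(\delta^2)$, by \eqref{quad} and $Q_g\ge Q_{\bg}$. The second is $O(\delta^{3/2})$, by H\"older's inequality and \eqref{f4}. Thus $\int w|j|=o(\delta)$.

This has two consequences. First, $\sqrt w\,j$ is $o(\delta)$ in $L^1(M\setminus Z)$ and $O(\delta)$ in $L^2$. By interpolation, the right side of \eqref{wchi} is $o(\delta^2)$.

Second, \eqref{heat} gives $\cH|j|\le C|j|+C|e|^2$ in the weak sense. Hence
\[\frac d{dt}\int\chi|j|\,dv\le C\int\chi|j|+C\int\chi|e|^2+C\int|\nabla\chi|(|\nabla e|+a|e|).\]
By \eqref{cut}, \eqref{st} and Gronwall's inequality, $\int\chi|j(t)|=o(\delta)$. Since $|Z|=o(\delta^2)$, the sequence $(g(t),\delta)$ is trace-free for each fixed $t>0$.

\emph{Step 4: conclusion.}
Combine \eqref{key}, \eqref{quad}, \eqref{wchi}, \eqref{act}, Proposition \ref{gap} and Lemma \ref{later}. For each fixed $t\in(0,T]$,
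\[\beta\delta^2\le\frac{\kappa\sigma}b+o(\delta^2)\le\kappa\cF(g(t))+(Ct^\theta+o(1))\delta^2\le\big(\beta\Theta\exp(Ct)+Ct^\theta+o(1)\big)\delta^2 .\]
Divide by $\delta^2$, pass to the limit along the sequence, and then let $t\to0$. We get $\Theta\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{transfer}]
Let $g$ be $C^0$-close to $\bg$, with $Q_g\ge Q_{\bg}$ and $\Vol_M(g)\ge1$. Choose $c\le1$ so that $c^2g$ has volume one. This metric is also $C^0$-close to $\bg$, and $Q_{c^2g}\ge c^{-4}Q_{\bg}\ge Q_{\bg}>0$. By Proposition \ref{rigid}, $e_{c^2g}=0$. Hence $Q_{c^2g}=Q_{\bg}$, and so $c=1$. Thus $\Vol_M(g)=1$ and $e_g=0$, which proves Theorem \ref{transfer}.

When $e_g=0$, the flow moves $g$ only by diffeomorphisms. So $g$ is isometric to $g(T)$, which is $C^\infty$-close to $\bg$. In the setting of Theorem \ref{main}(1) we have $0\notin\Sigma$, and Lemma \ref{slice} shows that $g$ is isometric to $\bg$.
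\end{proof}

\section{Counterexamples and further discussion}\label{ex}

We first check the examples.

\begin{proof}[Proof of Corollary \ref{examples}]
Round spheres are strictly stable. On a hyperbolic $3$-manifold, the Weitzenb\"ock formula gives $\|\nabla h\|_{L^2}^2\ge3\|h\|_{L^2}^2$ for TT tensors. Thus $\Sigma\subset[1,\infty)$, while $c_3=5/16$ and $-\kappa=5/2$.

Let $\bg=g_1+g_2$ be the Einstein metric on $\mathbb S^k\times\mathbb S^l$. The bundle of symmetric $2$-tensors splits into parallel subbundles: the span of $g_1,g_2$, the traceless tensors of each factor, and the mixed tensors. On the traceless tensors of a factor, $Rm$ acts by a negative constant. On mixed tensors it vanishes, and there are no nonzero parallel sections. So a TT eigentensor with $\mu\le0$ has the form $f_1g_1+f_2g_2$. The TT conditions force $f_1$ and $f_2$ to be constant. Hence the only nonpositive element of $\Sigma$ is $-2(n-1)\lambda$. Finally, $c_n<2(n-1)$ for $n=4,5$, and $c_n>2(n-1)$ for $n\ge6$.
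\end{proof}

The counterexamples are obtained by attaching standard spherical bubbles. Recall that for $n\ne4$ the metric $u^{4/(n-4)}\bg$ has $Q$-curvature $\frac2{n-4}u^{-\frac{n+4}{n-4}}P_{\bg}u$. Here the Paneitz operator $P_{\bg}$ is $\Delta_{\bg}^2$ plus terms of order at most two, and $P_{\bg}1=\frac{n-4}2Q_{\bg}$. On $\mathbb R^n$, with $\rho=(s^2+|x|^2)^{1/2}$, a direct computation gives
\begin{equation}\label{bil}
\Delta_0^2\rho^{-\alpha}=\frac{\alpha(\alpha+2)}{\rho^{\alpha+4}}\Big[(n-4-\alpha)\Big(n-2-\alpha+2(\alpha+4)\frac{s^2}{\rho^2}\Big)+(\alpha+4)(\alpha+6)\frac{s^4}{\rho^4}\Big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{global}(1)]
Put $m=\frac{n-4}2$ and $q=\frac{n+4}{n-4}$. Fix $K$ such that $mQ_{\bg}(1+z)^q\le mQ_{\bg}+K(z+z^q)$ for all $z\ge0$. We choose parameters $\tau,N,r_0,s$ in this order, with $\tau\le1$ and $s\le r_0\le\tau^2/2$.

Take $N$ disjoint convex geodesic balls of radius $r_0$. In normal coordinates on each ball, set
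\[z=s^m\big(\tau\rho^{4-n}+\rho^{\frac92-n}\big)\le2\tau s^m\rho^{4-n}.\]
Apply \eqref{bil} with $\alpha=n-4$ and with $\alpha=n-\frac92$. For a dimensional constant $c>0$ we get
\[\Delta_0^2z\ge c\tau s^{m+4}\rho^{-n-4}+cs^m\rho^{\frac12-n}.\]
For small $\tau$, the first term is at least $Kz^q$. In normal coordinates,
\[|(P_{\bg}-\Delta_0^2)z|+Kz\le Cs^m\rho^{2-n},\]
and for small $r_0$ this is at most the second term. Thus $P_{\bg}z\ge K(z+z^q)$, and so $P_{\bg}(1+z)\ge mQ_{\bg}(1+z)^q$.

Let $\zeta$ be a cutoff supported in the ball and equal to $1$ for $|x|\le r_0/2$. Put $u=1+\zeta z$ in each ball and $u=1$ elsewhere, and let $g=u^{4/(n-4)}\bg$. On the cutoff annuli, $u\to1$ in $C^4$ as $s\to0$. Hence $Q_g\ge(1-o(1))Q_{\bg}$ on $M$. Each set $\{|x|\le s\}$ has $g$-volume at least $c\tau^{2n/(n-4)}$, so $\Vol_M(g)>2L$ for large $N$.

Radial segments in the balls have $g$-length at most $C(r_0+\tau^{2/(n-4)})$. Modify a minimizing $\bg$-geodesic so that it goes around the balls, using radial segments at its two ends if necessary. This gives
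\[d_{\bg}\le d_g\le d_{\bg}+C\big(Nr_0+\tau^{2/(n-4)}\big).\]
Our order of choices makes the error less than $\eta/2$. Multiplying $g$ by a constant $1-o(1)$ restores $Q_g\ge Q_{\bg}$ and completes the proof.
\end{proof}

In dimension three the metric is $u^{-4}\bg$, so bubbles form at zeros of $u$; compare the study of the Paneitz Green's function in \cite{HY}. We therefore need a function $u\ge0$ with $P_{\bg}u<0$ and many zeros.

\begin{proof}[Proof of Theorem \ref{global}(2)]
We have $P_{\bg}=(-\Delta-\frac34)(-\Delta+\frac54)$ and $P_{\bg}1=-\frac{15}{16}$. Let $r$ be the distance from the center of the embedded ball. The function
\[\psi=\frac{\exp(-r/2)-\exp(-3r/2)}{\sinh r}=\frac{\exp(-r)}{\cosh(r/2)}\]
satisfies $P_{\bg}\psi=0$ for $r>0$. It decays like $\exp(-3r/2)$, together with its derivatives. Cut it off on $[R_0-1,R_0]$, and let $u_0$ be $1$ minus the resulting function. For large $R_0$, we have $u_0>0$ and $P_{\bg}u_0\le-\frac12$ away from the center.

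In the ball model $\bg=4(1-|x|^2)^{-2}|dx|^2$, write $U=(1-|x|^2)^{1/2}u$. Then $u^{-4}\bg=4U^{-4}|dx|^2$, and this metric has $Q=-\frac18U^7\Delta_0^2U$. On $|x|\le\frac14$, the function $u_0$ corresponds to
\[U_0=F+2|x|,\qquad F=(1-|x|^2)^{1/2}-1-|x|^2=-\tfrac32|x|^2+O(|x|^4),\]
and $\Delta_0^2F\le-15$.

\emph{Splitting the zero.}
Fix $N$, a unit vector $\nu$, and a small $d>0$. Put $x_i=id\nu$. Let $\ell(t)$ be the piecewise linear interpolant of the even, strictly convex function $-F(t\nu)$ at the points $t=id$, $|i|\le N+1$. Then
\[\ell(t)=\ell_0+\sum_{|i|\le N}a_i|t-id|,\qquad a_i=\tfrac32d\,(1+o(1)),\qquad\ell_0=O(d^2),\]
as $d\to0$. With $y=(N+\frac12)d\nu$, define
\[U_1=F+\ell_0+\sum_{|i|\le N}a_i|x-x_i|+|x-y|+|x+y|-2|y| .\]

We claim that $U_1\ge0$ on $|x|\le\frac14$, with zeros exactly at the points $x_i$, $|i|\le N$. On the axis, $U_1(t\nu)=F(t\nu)+\ell(t)+2(|t|-|y|)_+$. For $|t|\le(N+1)d$ the claim follows from strict convexity. For larger $|t|$ this function increases with $|t|$, since $|\nabla F|<1$. Off the axis, differentiate with respect to the squared distance from the axis. The derivative of $F$ is at least $-2$, and that of $|x-y|+|x+y|$ is at least $3$ for small $d$. This proves the claim.

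The function $U_1-a_i|x-x_i|$ is smooth near $x_i$ and vanishes there. Its gradient at $x_i$ is parallel to $\nu$, and is the error of a central difference quotient of $F$, hence $O(d^2)$. So for small $d$ there are disjoint neighborhoods $B_i$ of $x_i$ on which
\[\tfrac12a_i|x-x_i|\le U_1\le2a_i|x-x_i| .\]
Also $U_1\to U_0$ in $C^4$ on the annulus $\frac18\le|x|\le\frac14$ as $d\to0$. Fix $d$ small.

\emph{Smoothing.}
Put $s_i=s/a_i^2$ and $\rho_i=(s_i^2+|x-x_i|^2)^{1/2}$. Obtain $U_2\ge U_1$ from $U_1$ by replacing $|x-x_i|$ with $\rho_i$, and $|x\pm y|$ with $(s^2+|x\pm y|^2)^{1/2}$. Glue $U_2$ to $U_0$ with a fixed cutoff in the annulus, and keep $u_0$ outside. This defines a smooth metric $g_s$ on $M$, conformal to $\bg$. By \eqref{bil} with $\alpha=-1$,
\[\Delta_0^2U_2\le-15-15\sum_i a_is_i^4\rho_i^{-7}.\]
Outside the sets $B_i$, $Q_{g_s}$ therefore has a positive lower bound independent of small $s$. On $B_i$ we have $U_2\ge\frac12a_i\rho_i$, and so
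\[Q_{g_s}\ge15\cdot2^{-10}a_i^8s_i^4=15\cdot2^{-10}s^4 .\]
For small $s$ we have $U_2\le4a_is_i$ on $\{|x-x_i|\le s_i\}$. This set thus has volume at least $ca_i^{-6}s_i^{-3}=cs^{-3}$, where $c>0$ is an absolute constant. Consequently
\[(\min Q_{g_s})^{3/4}\,\Vol_M(g_s)\ge c'N\]
for small $s$, with $c'>0$ absolute. The left side is scale invariant and $N$ is arbitrary, so the theorem follows.
\end{proof}

\begin{remark}
Some cases remain open. When $\lambda\neq0$, we do not decide local comparison if \eqref{N} fails, or if $-c_n\lambda\in\Sigma$ and Theorem \ref{main}(2) does not apply. In these cases the second variation degenerates. Theorem \ref{global}(2) also leaves open whether the global comparison holds on particular hyperbolic $3$-manifolds that contain no large embedded ball.
\end{remark}

\end{document}
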